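\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\eb}{\overline\varepsilon}
\newcommand{\Kb}{\overline K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The narrow escape problem with inertia]{The narrow escape problem with inertia: sharp rates and their range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Langevin particle of mass $\ell^2$ moves in a smooth planar domain. It is reflected specularly at the boundary, except on finitely many small absorbing windows. We compute the exit rate through each window under the quasi-stationary distribution. For bounded masses, including the Brownian case $\ell=0$, the rates are given by an explicit three-term formula. Its relative error is of the order of the total rate, uniformly in the mass. The formula is asymptotically exact if and only if the product of $\ell$ and the total length of the windows tends to zero. At this threshold, we show that the exit event is governed by a variational problem over the first integrals of the billiard flow.
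\end{abstract}
\maketitle

\section{Introduction and motivation}

A particle confined by a wall with a few tiny openings takes a long time to get out. The \emph{narrow escape problem} asks for the law of this time and of the opening which is used. Leli\`evre, Rachid and Stoltz \cite{LRS} answered both questions for a Brownian particle started from its quasi-stationary distribution in a slightly modified unit disk. For windows of sizes $\eps_k$, with $K_k=1/\log(1/\eps_k)$ and $\Kb=\sum_kK_k$, they proved that the exit rate is $\Kb+O(\Kb^2)$ and that the $k$-th window is used with probability $K_k/\Kb+O(\Kb^{1/2})$. They left open the case of the underdamped Langevin dynamics.

We extend their estimates to particles of any bounded mass in any smooth planar domain, with no loss in the remainder. We then find exactly how large the mass may be, and what replaces the formula at the threshold.

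\subsection{Mathematical framework}
Let $\Omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary and outward normal $n$. Fix distinct points $x^{(1)},\dots,x^{(N)}$ of $\partial\Omega$. The window $\Gamma_k$ is the open boundary arc with midpoint $x^{(k)}$ and length $\eps_k$. We put $\Gamma=\bigcup_k\Gamma_k$ and $\eb=\sum_k\eps_k$. For $\ell>0$, the process $Z=(X,V)$ solves
\begin{equation}\label{sde}
dX_t=\ell^{-1}V_t\,dt,\qquad dV_t=-\ell^{-2}V_t\,dt+\sqrt2\,\ell^{-1}dB_t
\end{equation}
in $\Omega$, and $V$ is replaced by $V-2(V\cdot n)n$ at each collision with $\partial\Omega$. The mass is $\ell^2$ and the mean free path is $\ell$. Between collisions $d(X+\ell V)=\sqrt2\,dB$, and for $\ell=0$ we let $Z=X$ be the reflected Brownian motion with generator $\Delta$. The exit time is
\[
\tau=\min_k\tau_k,\qquad \tau_k=\inf\{t>0:X_t\in\Gamma_k\}.
\]

Write $z=(x,v)$, $M(v)=(2\pi)^{-1}e^{-|v|^2/2}$ and $\mu(dz)=M(v)\,dx\,dv$. The norm and scalar product of $L^2(\mu)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. Let $\Theta(x,v)=(x,-v)$ and $g^*=g\circ\Theta$. The semigroup $P_tg(z)=\E_z[g(Z_t);t<\tau]$ has a generator $\cL$ on $L^2(\mu)$, which is a realization of
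\[
L=\ell^{-1}v\cdot\nabla_x+\ell^{-2}S,\qquad S=\Delta_v-v\cdot\nabla_v .
\]

\subsection{Main results}
The first statement only sets up the problem. Its counterpart for $\ell=0$ is known, see \cite{LRS,CLNV,CLNSV}.

\begin{theo}\label{T1}
Let $\ell>0$. The operator $-\cL$ has a simple eigenvalue $\lambda>0$ with a positive eigenfunction $u$, and $e^{\lambda t}P_t$ is bounded. The measure $\nu=u^*\mu/\int u\,d\mu$ is the only quasi-stationary distribution with a density in $L^2(\mu)$. For every $z\in\Omega\times\R^2$, the measure $e^{\lambda t}\P_z(Z_t\in\cdot\,,t<\tau)$ converges in total variation to a positive multiple of $\nu$.
\end{theo}

Under $\P_\nu$, the time $\tau$ is exponential with parameter $\lambda$ and independent of $X_\tau$, see \cite{CMS}. Define $K_k$ by
\begin{equation}\label{K}
\frac1{|\Omega|K_k}=\frac1\pi\log\frac1{\eps_k+\ell}+\sqrt{2\pi}\,\frac{\ell}{\eps_k}+\beta\log\Big(1+\frac\ell{\eps_k}\Big),
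\qquad \beta=\frac{175}{1728}+\frac2{3\sqrt3\,\pi},
\end{equation}
and let $\Kb=\sum_kK_k$. Then $\Kb\to0$ as $\eb\to0$, uniformly in $\ell$.

\begin{theo}\label{T2}
Fix $\ell_0>0$. As $\eb\to0$, uniformly in $\ell\in[0,\ell_0]$,
\[
\lambda=\Kb+O(\Kb^2).
\]
\end{theo}

\begin{theo}\label{T3}
In the same limit, for every $k$,
\[
\P_\nu(X_\tau\in\Gamma_k)=\frac{K_k}{\Kb}\big(1+O(\Kb)\big).
\]
\end{theo}

No relation between $\ell,\eps_1,\dots,\eps_N$ is assumed. For $\ell=0$ in the unit disk, $K_k=1/\log(1/\eps_k)$ as in \cite{LRS}. The remainder in Theorem~\ref{T2} cannot be $o(\Kb^2)$ for all domains. Indeed, dilating $\Omega$, the windows and $\ell$ by a factor $2$ preserves $|\Omega|\lambda$, and changes $|\Omega|\Kb$ by an amount of order $\Kb^2$.

\subsubsection*{Heuristic meaning of \eqref{K}}
The three terms are resistances in series. The first is that of diffusion down to the scale $\eps_k+\ell$. The second is the inverse of the equilibrium flux through the window. The third corrects this flux, which counts several times a particle that strikes the window repeatedly within one mean free time. Such returns occur through grazing bounces and through U-turns of slow particles, and each mechanism contributes a logarithm.

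\subsubsection*{Large masses}
When $\ell$ is large, the particle follows billiard trajectories for a long time. Let $\cI$ be the space of \emph{first integrals}. It consists of the $f\in L^2(\mu)$ with $\nabla_vf\in L^2(\mu)$ which are constant along almost every billiard chord and whose value is preserved by reflections. These functions have traces above each boundary point (Lemma~\ref{integrals}), so we may set
\[
\cT_k(f,g)=\int_{v\cdot n(x^{(k)})<0}(fg)(x^{(k)},v)\,|v\cdot n(x^{(k)})|\,M(v)\,dv .
\]
For $\theta\in[0,\infty)^N$ let
\begin{equation}\label{Lambda}
\Lambda(\theta)=\min\Big\{\|\nabla_vf\|^2+\sum_k\theta_k\cT_k(f,f):\ f\in\cI,\ \|f\|=1\Big\},
\end{equation}
where terms with $\theta_k=0$ are omitted. There is a unique positive minimizer $f_\theta$.

\begin{theo}\label{T4}
Suppose that $\ell\to\infty$ and $\ell\eps_k\to\theta_k\in[0,\infty)$ for every $k$.
\begin{enumerate}
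\item[(i)] If $\theta=0$, then $\lambda/\Kb\to1$ and $\P_\nu(X_\tau\in\Gamma_k)-K_k/\Kb\to0$.
\item[(ii)] If $\theta\ne0$, then $0<\Lambda(\theta)<\lim\ell^2\Kb$, and
\[
\ell^2\lambda\to\Lambda(\theta),\qquad
\P_\nu(X_\tau\in\Gamma_k)\to\frac{\theta_k\cT_k(f_\theta,1)}{\sum_j\theta_j\cT_j(f_\theta,1)} .
\]
\end{enumerate}
\end{theo}

No convexity or dynamical assumption is made on the billiard. If every first integral is a function of $|v|$, then $\Lambda(\theta)$ is the lowest eigenvalue of $-S+(\pi|\Omega|)^{-1}(\sum_k\theta_k)|v|$. In the disk, the first integrals are the functions of the speed and the angular momentum, and the limiting probabilities are $\theta_k/\sum_j\theta_j$.

\begin{cor}\label{C5}
Let $\eb\to0$, with $\ell\in[0,\infty)$ varying arbitrarily. Then $\lambda/\Kb\to1$ if and only if $\ell\eb\to0$. Moreover $\lambda\le C(\ell\eb)^{-1/3}\Kb$ when $\ell\eb\ge1$.
\end{cor}

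\subsection{Bibliographic comments and perspectives}
The Brownian case is well understood. Mean exit times were expanded in \cite{AKKL}. The results of \cite{LRS} were extended to smooth planar domains, and to all orders, in \cite{CLNV}. Higher dimensions are treated in \cite{CLNSV}, and deterministic starting points in \cite{DLNN}. We claim nothing new for $\ell=0$ alone. These works do not allow a positive mass.

Adding a ballistic and a diffusive resistance is a classical approximation for point contacts \cite{Wexler}. It was proposed for the escape of an inertial particle, and compared with simulations, in \cite{Pores}. The sum $\pi^{-1}\log(1/\eps_k)+\sqrt{2\pi}\ell/\eps_k$ does not reach the accuracy of Theorem~\ref{T2}, because $\beta\approx0.224$ differs from $1/\pi$. The value of $\beta$ rests on McKean's formula \cite{McKean}. The constant $A_1$ of Appendix~\ref{app} is a rescaling of the constant $37/32$ found by Wong \cite{Wong} for zero crossings of Gaussian noise. Theorem~\ref{T4} is an entropic analogue of the weak friction regime of Kramers \cite{Kramers}. Minimization over first integrals appears in \cite{BHN} for elliptic operators with a large drift and fixed boundary conditions.

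The reflected process was constructed in \cite{BJ}. Smoothing estimates and principal eigenvalues for kinetic equations in domains are studied in \cite{CM,CGMM}. We reprove what we need, since the dependence on $\ell$ matters here. Lemma~\ref{poinc} adapts the moment method behind the kinetic Poincar\'e inequality of \cite{AAMN}. The plan of using a quasimode in the domain of the operator is that of \cite{LRS}.

When $\ell\eb\to\infty$ we prove only an upper bound. The exact asymptotics in that regime are left open.

\subsection{Outline of the paper}
Section~\ref{S2} contains the spectral analysis. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S3} and~\ref{S4}, and large masses are treated in Section~\ref{S5}. Appendix~\ref{app} computes the probability of a quick return to a window.

Outside Section~\ref{S5}, we assume $\ell\le\ell_0$, and the constants $c,C$ depend only on $\Omega$, the points $x^{(k)}$ and $\ell_0$. We use the notation
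\[
r_k=\eps_k+\ell,\qquad s_k=\eps_k/\ell,\qquad w(v)=e^{3|v|^2/8},\qquad \la v\ra=(1+|v|^2)^{1/2}.
\]
We fix a smooth function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\chi'<0$ on $(1,2)$. The distance to $\partial\Omega$ is denoted by $d$. A function is \emph{specular} if its boundary values are invariant under the reflection of $v$.

\section{Spectral analysis}\label{S2}

\subsection{Definition and first properties of the process}
In this section $\ell>0$. Let $\Sigma=\{(x,v):x\in\partial\Omega,\ v\cdot n<0\}$, with the flux measure
\[
\Phi(dz)=\ell^{-1}|v\cdot n|M(v)\,dv\,dx,
\]
where $dx$ is arclength. Its restriction $\Phi_k$ to $\{x\in\Gamma_k\}$ has mass $s_k/\sqrt{2\pi}$. We put $\Phi_\Gamma=\sum_k\Phi_k$. Paths are right-continuous, with values in $E=(\Omega\times\R^2)\cup\Sigma$. To \emph{reverse} a path is to run it backward and apply $\Theta$.

\begin{prop}\label{process}
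From every point of $E$, the reflected process is defined for all times. The measure $\mu$ is invariant. The stationary process is invariant under reversal, and its collisions $(t,Z_t)$ have intensity $dt\,\Phi(dz)$.
\end{prop}

\begin{proof}
Consider the stationary solution of \eqref{sde} in the whole plane, under the $\sigma$-finite law $M(v)\,dx\,dv$. It is invariant under reversal. Its position is a $C^1$ curve, unbounded in both time directions, translated by a Lebesgue-distributed vector. By the area formula, its crossings of $\partial\Omega$ are almost everywhere transversal, and the inward ones have intensity $dt\,\Phi$. By the strong Markov property, its excursions in $\Omega$ have intensity $dt\otimes\mathbb N$, where $\mathbb N$ is the law of the free process started from $\Phi$ and stopped on $\partial\Omega$.

The finite measure $\mathbb N$ is therefore invariant under reversal, and its occupation measure is $\mu$. In particular, the reflected final state of an excursion has law $\Phi$. So the successive excursions of the reflected process started from $\Phi$ form a stationary reversible sequence. Their durations are positive, hence have infinite sum by Poincar\'e recurrence. The suspension flow of this sequence is the required stationary process. The process is thus defined from $\mu$-almost every point. It is defined from every point of $E$ because the initial free flight has an absolutely continuous law at positive times.
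\end{proof}

Let $Q_t$ be the semigroup without absorption. The adjoints of $Q_t$ and $P_t$ are their conjugates by $\Theta$. Reading the path backward from a collision gives, for $g,G\ge0$,
\begin{align}
\E_\mu\sum_{t>0:\,X_t\in\partial\Omega}g^*(Z_0)\,G(t,\Theta Z_{t-})&=\int_0^\infty\!\!\int G(t,z)\,Q_tg(z)\,\Phi(dz)\,dt,\label{palm}\\
\E_\mu\big[g^*(Z_0)\,G(\tau,\Theta Z_{\tau-})\big]&=\int_0^\infty\!\!\int G(t,z)\,P_tg(z)\,\Phi_\Gamma(dz)\,dt.\label{palm1}
\end{align}
Since collisions preserve the speed, $|V|$ has the same law as for the free process.

\begin{lem}\label{smooth}
For $z\in E$, the law of $Z_t$ under $\P_z$ has a density $q_t(z,\cdot)$ with respect to $\mu$, and $q_t(z,\cdot)\le C\ell^{-2}(1+\ell^2/t)^4w(v)^2$.
\end{lem}

\begin{proof}
Rescale so that $\ell=1$. The domains $\Omega/\ell$ are uniformly smooth. Let $h=h_0\la v\ra^{-4}$ with $h_0\le h_*$, where $h_*$ is a small constant. Let $F$ be the event that at least one of $(0,h]$ and $(2h,3h]$ contains no collision. We claim that $\P_z(F)\ge c$.

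Let $e$ be the inward normal at a boundary point nearest to $x$. With probability at least $c$, we have $|\sqrt2\,e\cdot B_t-10t/\sqrt h|\le\sqrt h$ and $|V_t|\le2\la v\ra$ on $[0,3h]$. At any collision in this interval we then have $|n+e|\le Ch\la v\ra$. Hence $e\cdot V$ jumps upward, from a value at most $\sqrt h$ to a value at least $-\sqrt h$. Friction changes $e\cdot V$ by at most $\sqrt h$. Between two collisions more than $h$ apart, $e\cdot V$ would thus rise from at least $-\sqrt h$ to at least $6\sqrt h$, which is impossible. This proves the claim.

Let $g\ge0$ be bounded with $\int g\,d\mu=1$, and put $A(t)=\sup_{t'\ge t}\sup_zQ_{t'}g(z)/w(v)^2$. The Gaussian density of a free flight of duration $h$ from a velocity $v'$, relative to $\mu$, is at most $Ch^{-4}e^{|v'|^2/2}$. Also, for $a\le3/2$ and $t\le3h$,
\[
\E_ze^{a|V_t|^2}\le(1+Ch_0)e^{a|v|^2}.
\]
On $F$ we use the first bound and the invariance of $\mu$. On its complement we use the Markov property at time $3h$ and the Cauchy--Schwarz inequality. For small $h_*$ this gives
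\[
A(t)\le Ch_0^{-4}+(1-c)A(t-3h_0).
\]
For $t\le1$, iterate with $h_0=h_*t/(6i^2)$ at the $i$-th step. As $A$ is bounded, we get $A(t)\le Ct^{-4}$. Since $A$ is nonincreasing, the lemma follows.
\end{proof}

For $z,z'\in E$, set
\begin{equation}\label{pdef}
p_t(z,z')=\int q_a(z,\zeta)\,q_{t-a}(z',\Theta\zeta)\,\mu(d\zeta).
\end{equation}
By duality, this does not depend on $a\in(0,t)$, and $q_t(z,\zeta)=p_t(z,\Theta\zeta)$ for almost every $\zeta$. Bounding either factor by Lemma~\ref{smooth} gives
\begin{equation}\label{pbound}
p_t(z,z')\le C\ell^{-2}(1+\ell^2/t)^4w(v)w(v').
\end{equation}
By the Markov property and \eqref{palm}, the collisions $(t,\Theta Z_{t-})$ have intensity $p_t(z,z')\,dt\,\Phi(dz')$ under $\P_z$.

\subsection{Proof of Theorem~\ref{T1}}
Take $t=2\ell^2$. By \eqref{pbound}, $\iint q_t^2\,d\mu\,d\mu\le C\ell^{-2}\la w,Q_tw\ra$. This Gaussian integral is finite because $\frac34(1+e^{-2})<1$. Hence $P_t$ is a Hilbert--Schmidt operator. Its kernel is positive, since a free bridge between two points of $\Omega\times\R^2$ stays in the connected set $\Omega$ with positive probability.

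By Jentzsch's theorem \cite[Section V.6]{Schaefer}, the spectral radius of such an operator is an algebraically simple eigenvalue with a positive eigenfunction, and the rest of the spectrum lies in a smaller disk. The eigenfunction of the adjoint is $u^*$, and $\lambda>0$ because absorption is possible. All the assertions follow, since the killed law at time $t$ from any $z\in\Omega\times\R^2$ has a bounded nonzero density. \qed

\subsection{Energy estimates}

\begin{lem}\label{energy}
If $g\in D(\cL)$, then $\cL g=Lg$ in distributions and $\ell^{-2}\|\nabla_vg\|^2\le-\la g,\cL g\ra$.
\end{lem}

\begin{proof}
By It\^o's formula, $C_c^\infty(\Omega\times\R^2)$ lies in the domains of $\cL$ and of its adjoint. This gives the first assertion. Put $\delta_tg=g(Z_t)1_{t<\tau}-g(Z_0)$. By invariance,
\begin{equation}\label{incr}
\E_\mu(\delta_tg)^2+\E_\mu[g(Z_t)^2;\tau\le t]=2\la g,g-P_tg\ra .
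\end{equation}
For test functions $\eta,\phi$ we have
\[
\E_\mu[\eta(Z_0)\,\delta_tg\,\delta_t\phi]=\la\eta,P_t(g\phi)\ra-\la\eta\phi,P_tg\ra-\la\eta g,P_t\phi\ra+\la\eta,g\phi\ra .
\]
After division by $t$, this tends to the distributional pairing $2\ell^{-2}\la\nabla_vg,\eta\nabla_v\phi\ra$. Take a test vector field $(\eta_1,\eta_2)$, and $\phi_i=v_i$ on its support. Apply the Cauchy--Schwarz inequality to $\delta_tg$ and $\sum_i\eta_i(Z_0)\delta_t\phi_i$. In the limit we get $4\ell^{-4}\la\nabla_vg,\eta\ra^2\le-4\ell^{-2}\la g,\cL g\ra\|\eta\|^2$.
\end{proof}

The following seminorm replaces the Dirichlet integral:
\[
[g]=\inf_{\phi\in H^1(\Omega)}\big(\|\nabla\phi\|+\ell^{-1}\|g-\phi\|\big).
\]
It satisfies $[g^*]=[g]$, and $\|g\|\le C[g]$ when $\int g\,d\mu=0$.

\begin{lem}\label{poinc}
For $g\in D(\cL)$ and $\alpha\in\R$, we have $[g]^2\le C\big(-\la g,\cL g\ra+\ell^2\|\cL g-\alpha\|^2\big)$.
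\end{lem}

\begin{proof}
Let $\Pi g=\int gM\,dv$. The first velocity moment of $Lg$ gives
\[
\nabla\Pi g=G-\operatorname{div}H,\qquad G=\ell^{-1}\Pi(vg)+\ell\,\Pi\big(v(Lg-\alpha)\big),\quad H=\Pi\big((v\otimes v-I)g\big).
\]
By the Gaussian Poincar\'e inequality,
\[
\ell\|G\|+\|H\|+\|g-\Pi g\|\le C\big(\|\nabla_vg\|+\ell^2\|Lg-\alpha\|\big).
\]
Cover $\Omega$ by patches $D_i\subset\Omega$ with bounded overlap, which have diameter of order $\ell$ and are uniformly Lipschitz at that scale. Take a subordinate partition of unity $\eta_i$ on $\Omega$ with $|\nabla\eta_i|\le C/\ell$. Let $g_i$ be the mean of $\Pi g$ on $D_i$. The Ne\v cas inequality bounds the $L^2$ norm of a function of mean zero by the $H^{-1}$ norm of its gradient. It is dual to the solvability of the divergence equation \cite[Section III.3]{Galdi}. After scaling, it gives
\[
\|\Pi g-g_i\|_{L^2(D_i)}\le C\big(\ell\|G\|_{L^2(D_i)}+\|H\|_{L^2(D_i)}\big).
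\]
For $\phi=\sum\eta_ig_i$ we have $\phi-\Pi g=\sum\eta_i(g_i-\Pi g)$ and $\nabla\phi=\sum\nabla\eta_i\,(g_i-\Pi g)$. Sum the squares over the patches and apply Lemma~\ref{energy}.
\end{proof}

Sections~\ref{S3} and~\ref{S4} also apply when $\ell=0$. In that case the variable $v$ is dropped, $\mu=dx$, $L=\Delta$, $s_k=\infty$ and $[g]=\|\nabla g\|$. Lemma~\ref{poinc} is then the identity $\|\nabla g\|^2=-\la g,\cL g\ra$.

\section{Mean first exit time}\label{S3}

\subsection{Properties of the windows}
We say that $g\in L^2(\mu)$, with $Lg\in L^2(\mu)$, has \emph{exit values} $a_1,\dots,a_N$ if, for all $t$,
\begin{equation}\label{dynkin}
g=P_tg+\sum_ja_j\,\P_\cdot(\tau\le t,X_\tau\in\Gamma_j)-\int_0^tP_{t'}Lg\,dt' .
\end{equation}
If all exit values vanish, then $g\in D(\cL)$. We use two kinds of such functions.

First, let $f\in C^\infty(\overline\Omega)$ satisfy $\partial_nf=0$. Then
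\[
\widehat f=f+\ell\,v\cdot\nabla f\quad\text{is specular, and}\quad L\widehat f=v\cdot D^2f\,v .
\]
If $f$ is constant near each window, It\^o's formula shows that these constants are the exit values of $\widehat f$.

Second, let
\[
h_k(z)=\E_z[\chi(\tau/r_k^2);X_\tau\in\Gamma_k],\qquad b_k(z)=-r_k^{-2}\,\E_z[\chi'(\tau/r_k^2);X_\tau\in\Gamma_k]\ge0 .
\]
By the Markov property, $Lh_k=b_k$ and $h_k$ has exit values $\delta_{jk}$. We call $\cp_k=\int b_k\,d\mu$ the \emph{local capacity} of $\Gamma_k$. For $\ell>0$, \eqref{palm1} gives
\begin{equation}\label{cap}
\cp_k=\int\E_z\big[1-\chi(\tau/r_k^2)\big]\,\Phi_k(dz).
\end{equation}
Let $\nu_k$ be $\Phi_k$ normalized to have mass one. The next result is proved in Appendix~\ref{app}.

\begin{prop}\label{return}
Suppose that $s_k$ is small enough. Then, uniformly for $t\in[\ell^2,8\ell^2]$ and $j\ne k$,
\[
\P_{\nu_k}(\tau_k\le t)=\frac{\beta}{\sqrt{2\pi}}\,s_k\log\frac1{s_k}+O(s_k),\qquad \P_{\nu_k}(\tau_j\le t)\le C\min(s_j,\ell).
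\]
\end{prop}

Fix a small $s_0>0$. Call $\Gamma_k$ \emph{narrow} if $s_k\le s_0$, and \emph{wide} otherwise. From now on $\eb$ is small. By \eqref{K}, $\min(s_j,\ell)\le CK_j$. So \eqref{cap} and Proposition~\ref{return} give, for a narrow window,
\begin{equation}\label{capnarrow}
\frac1{\cp_k}=\frac{\sqrt{2\pi}}{s_k}+\beta\log\frac1{s_k}+O\Big(1+\frac{\Kb}{s_k}\Big).
\end{equation}

Take disjoint neighborhoods of the points $x^{(k)}$ in $\overline\Omega$. Map them onto a half-disk of a fixed radius $4\rho$ by conformal maps $\Psi_k$, smooth up to the boundary, which send $\partial\Omega$ to the diameter and satisfy $\Psi_k(x^{(k)})=0$ and $|\Psi_k'(x^{(k)})|=1$. Let $d_k$ be a smooth nondecreasing truncation of $|\Psi_k|$, equal to $|\Psi_k|$ where $|\Psi_k|\le2\rho$ and constant outside $\{|\Psi_k|<3\rho\}$. Then $d_k^2$ is smooth, $\partial_nd_k^2=0$, and $d_k\asymp|x-x^{(k)}|$. Put $\omega_k=(1+d_k^2/r_k^2)^{1/2}$.

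\begin{lem}\label{window}
We have $\cp_k\asymp\min(1,s_k)$, and
\[
b_k\le C\,\cp_k\,r_k^{-2}w,\qquad \int(r_k^{-2}h_k+b_k)(w+\omega_k^2)\,d\mu\le C\,\cp_k .
\]
In particular $\|b_k\|\le C\,\cp_k/r_k$.
\end{lem}

\begin{proof}
Write $r=r_k$. Note that $h_k+r^2b_k\le C\,\P_z(\tau_k\le2r^2)$.

Suppose that the window is narrow, so that $r\asymp\ell$. The size of $\cp_k$ is given by \eqref{capnarrow}. The quantity $r^2b_k$ is at most a constant times the mean number of collisions with $\Gamma_k$ during $[r^2,2r^2]$. By \eqref{pbound}, this number is at most $Cs_kw$. By \eqref{palm}, the integral in the statement is at most
\[
Cr^{-2}\int_0^{2r^2}\!\!\int\E_z\big[w(V_t)+\omega_k(X_t)^2\big]\,\Phi_k(dz)\,dt\le Cs_k .
\]
Here we used $|X_t-X_0|\le\ell^{-1}\int_0^t|V|$, and the fact that the Ornstein--Uhlenbeck semigroup contracts $L^{5/4}(M)$, which contains $w$.

Suppose now that the window is wide, so that $r\asymp\eps_k$. Let $\phi=-\delta\omega_k$ with $\delta$ small, let $a=1/20$, and let $G=\exp(\widehat\phi+a\ell^2r^{-2}|v|^2)$. This function is specular. Since $|\nabla\phi|\le C\delta/r$ and $|D^2\phi|\le C\delta/r^2$,
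\[
LG/G=v\cdot D^2\phi\,v+ar^{-2}(4-2|v|^2)+|\nabla\phi+2a\ell r^{-2}v|^2\le Cr^{-2}.
\]
Also $G\ge c$ above $\Gamma_k$. Optional stopping gives
\[
\P_z(\tau_k\le2r^2)\le CG(z)\le Ce^{-\delta\omega_k+|v|^2/10}.
\]
All the upper bounds follow, once we know that $\cp_k\ge c$.

To prove this, let $\gamma(t)=t-\ell^2(1-e^{-t/\ell^2})$, $\gamma_0=\gamma(3r^2/2)\asymp r^2$ and $n=n(x^{(k)})$. Before the first collision,
\[
X_t=x+\ell(1-e^{-t/\ell^2})v+\int_0^t\ell^{-2}e^{-(t-t')/\ell^2}\sqrt2B_{t'}\,dt' .
\]
Assume that $|x-x^{(k)}+rn|\le\delta r$, that $|v|\le\delta$, and that $|\sqrt2B_t-trn/\gamma_0|\le\delta r$ on $[0,2r^2]$. This event has $\P_\mu$-measure at least $c_\delta r^2$. On it, the free path stays within $3\delta r$ of $x^{(k)}+(\gamma(t)/\gamma_0-1)rn$. For small $\delta$ and $\eb$, the first collision therefore takes place in $\Gamma_k$, at a time in $[5r^2/4,7r^2/4]$. Thus $\cp_k\ge c$.
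\end{proof}

\subsection{The quasimode}
Let $r_k'=\min(r_k,\rho)\asymp r_k$, and define
\[
f_k=\frac1\pi\int_{d_k}^\infty\big(\chi(t/\rho)-\chi(t/r_k')\big)\frac{dt}t .
\]
This function equals $\pi^{-1}\log(\rho/r_k')$ near $\Gamma_k$, vanishes where $d_k\ge2\rho$, and satisfies $\partial_nf_k=0$. It is bounded in $L^4(\Omega)$, and $|\nabla^if_k|\le C(r_k\omega_k)^{-i}$ for $i=1,2$. By conformal invariance,
\[
\Delta f_k=m_{k,\rho}-m_{k,r_k'},\qquad m_{k,r}=-\frac{|\Psi_k'|^2\chi'(d_k/r)}{\pi rd_k},\qquad\int_\Omega m_{k,r}=1 .
\]
Set
\[
\psi_k=\widehat f_k+\frac{h_k}{\cp_k},\qquad R_k=\frac1\pi\log\frac\rho{r_k'}+\frac1{\cp_k},\qquad \varphi=1-\sum_k\frac{\psi_k}{R_k}.
\]
The function $\psi_k$ has exit values $R_k\delta_{jk}$, so the quasimode $\varphi$ belongs to $D(\cL)$. We also have
\begin{equation}\label{RK}
R_k^{-1}=|\Omega|K_k\big(1+O(\Kb)\big).
\end{equation}
For a wide window this follows from $\cp_k\asymp1$. For a narrow one it follows from \eqref{capnarrow} and $K_k\le Cs_k$. Since $0\le h_k\le1$ and $\int h_k\,d\mu\le C\,\cp_k$, we have $\int|\psi_k|\,d\mu\le C$ and $\|\psi_k\|\le CR_k^{1/2}$. Therefore
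\begin{equation}\label{phi}
\int\varphi\,d\mu=|\Omega|+O(\Kb),\qquad\|\varphi-1\|\le C\Kb^{1/2}.
\end{equation}

\begin{lem}\label{resid}
The residual $e_k=L\psi_k-|\Omega|^{-1}$ has mean zero. For all $g$ and $j$,
\[
\ell\|e_k\|\le C,\qquad|\la e_k,g\ra|\le C[g],\qquad|\la e_k,\psi_j^*\ra|\le C .
\]
\end{lem}

\begin{proof}
With $a_k=b_k/\cp_k-m_{k,r_k'}$, we have
\[
e_k=a_k+(m_{k,\rho}-|\Omega|^{-1})+(v\otimes v-I):D^2f_k .
\]
Each term has mean zero. The last one is orthogonal to all functions which are affine in $v$. By Lemma~\ref{window},
\[
\|a_k\|+\|e_k\|\le C/r_k,\qquad|e_k|\le Cr_k^{-2}w,\qquad\int|a_k|(w+\omega_k^2)\,d\mu\le C .
\]
This gives the first estimate. Interpolation also gives $\|a_k\omega_k\|_{L^{4/3}(\mu)}\le Cr_k^{-1/2}$. So for a function $\phi(x)$ and constants $\alpha,\alpha'$,
\begin{equation}\label{pair}
|\la e_k,\phi\ra|\le C\Big(\int_\Omega|\phi-\alpha|^4\frac{dx}{r_k^2\omega_k^4}\Big)^{1/4}+C\|\phi-\alpha'\| .
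\end{equation}
For suitable $\alpha,\alpha'$, the right-hand side is at most $C\|\nabla\phi\|$. To see this, extend $\phi$ to the plane with a comparable Dirichlet integral. The weight $r_k^{-2}\omega_k^{-4}dx$ is comparable to the area of the unit sphere in a stereographic chart, and the Dirichlet integral is conformally invariant. The Sobolev inequality on the sphere then applies. Since $|\la e_k,g-\phi\ra|\le C\ell^{-1}\|g-\phi\|$, the second estimate follows.

For the third, we first show that $\la e_k,\widehat f_j^{\,*}\ra$ is bounded. The term $\ell v\cdot\nabla f_j$ is $O(|v|)$ and pairs only with $a_k$, so its contribution is bounded. For $f_j$ we use \eqref{pair}. If $j=k$, take $\alpha=f_k(x^{(k)})$, so that $|f_k-\alpha|\le C\log(1+\omega_k)$. If $j\ne k$, take $\alpha=0$, and note that the weight is bounded on the support of $f_j$.

It remains to show that $|\la e_k,h_j^*\ra|\le C\,\cp_j$. If $\Gamma_j$ is narrow, use $|e_k|\le C\ell^{-2}w$ and $\int h_jw\,d\mu\le C\ell^2\cp_j$. If it is wide, let $\eta=\chi(d_j/\rho)$. Then $\widehat\eta-h_j\in D(\cL)$, and its image under $\cL$ is $L\widehat\eta-b_j$. Lemmas~\ref{poinc} and~\ref{window} give $[\widehat\eta-h_j]\le C$. Hence $[h_j]\le C$, and the second estimate concludes the proof.
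\end{proof}

\begin{prop}\label{compare}
There is $\lambda_*>0$ with the following property. Suppose that $U\in D(\cL)$ satisfies $-\cL U=\lambda'U+\alpha$ with $\lambda'\in[0,\lambda_*]$ and $\alpha\in\R$, and that $\int U\,d\mu=\int\varphi\,d\mu$. Then
\[
\|U\|\le C,\qquad|\la U^*,e_k\ra|\le C(\lambda'+\Kb).
\]
\end{prop}

\begin{proof}
The function $g=U-\varphi$ has mean zero. Up to an additive constant, $\cL g$ equals $-\lambda'U+\sum_ke_k/R_k$. Put $b=\lambda'\|U\|+\Kb$. Lemmas~\ref{poinc} and~\ref{resid} give $[g]^2\le C(b[g]+b^2)$, so $[g]\le Cb$. Since $\|U\|\le\|\varphi\|+C[g]$, a small $\lambda_*$ gives $\|U\|\le C$ and $[g]\le C(\lambda'+\Kb)$. Finally,
\[
\la U^*,e_k\ra=\la g^*,e_k\ra-\sum_jR_j^{-1}\la\psi_j^*,e_k\ra,
\]
and Lemma~\ref{resid} bounds both terms.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
For $U$ as in Proposition~\ref{compare}, we have $\la(\cL U)^*,\varphi\ra=\la U^*,\cL\varphi\ra$. By \eqref{RK} and \eqref{phi}, this reads
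\begin{equation}\label{test}
\lambda'\la U^*,\varphi\ra+\alpha\!\int\!\varphi\,d\mu=\sum_k\frac1{R_k}\Big(\frac{\int U\,d\mu}{|\Omega|}+\la U^*,e_k\ra\Big)=|\Omega|\Kb\big(1+O(\lambda'+\Kb)\big).
\end{equation}
Moreover $\la U^*,\varphi\ra\ge|\Omega|/2$, by \eqref{phi}.

If $\lambda>\lambda_*$, we may take $\lambda'=\lambda_*$ and $U=\alpha\int_0^\infty e^{\lambda_*t}P_t1\,dt$ with a suitable $\alpha>0$. This contradicts \eqref{test} when $\Kb$ is small. So $\lambda\le\lambda_*$.

Normalize $u$ by $\int u\,d\mu=\int\varphi\,d\mu$. Then \eqref{test} applies with $U=u$ and $\alpha=0$, and it gives $\lambda\le C\Kb$. Let $J_k=\lambda\,\P_\nu(X_\tau\in\Gamma_k)$. We have
\begin{equation}\label{uh}
|\la u^*,\widehat f_k\ra|\le C,\qquad 0\le\la u^*,h_k\ra\le C\,\P_\nu(\tau\le2r_k^2,X_\tau\in\Gamma_k)\le CJ_k .
\end{equation}
As $R_k\cp_k\ge1$, it follows that $\la u^*,\varphi\ra=|\Omega|+O(\Kb)$. Inserting this in \eqref{test} proves the theorem. \qed

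\section{Law of the first exit point}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T3}]
Integrate \eqref{dynkin}, with $g=\psi_k$, against $u^*\mu$. Since $\tau$ is exponential and independent of $X_\tau$ under $\P_\nu$, we obtain
\[
R_kJ_k\int u\,d\mu=\la u^*,L\psi_k+\lambda\psi_k\ra=\frac{\int u\,d\mu}{|\Omega|}+\la u^*,e_k\ra+\lambda\la u^*,\psi_k\ra .
\]
By Proposition~\ref{compare}, $\la u^*,e_k\ra=O(\Kb)$. By \eqref{uh}, $|\la u^*,\psi_k\ra|\le C(1+R_kJ_k)$. Hence $|\Omega|R_kJ_k=1+O(\Kb)$, and \eqref{RK} gives $J_k=K_k(1+O(\Kb))$. Divide by $\lambda$ and use Theorem~\ref{T2}.
\end{proof}

\section{Large masses}\label{S5}

In this section the constants do not depend on $\ell$. From Section~\ref{S2} we use only Theorem~\ref{T1}, Proposition~\ref{process}, Lemma~\ref{energy} and the accompanying identities, which hold for every $\ell>0$.

\subsection{The limiting problem}

\begin{lem}\label{compact}
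Consider functions $U$ with $\|U\|+\|\nabla_vU\|\le C$ and $v\cdot\nabla_xU=\ell^{-1}(g-SU)$, where $\|g\|\le C$ and $\ell\in[1,\infty]$. They form a relatively compact subset of $L^2(\mu)$.
\end{lem}

\begin{proof}
Large velocities are controlled by the Gaussian inequality $\||v|U\|\le C(\|U\|+\|\nabla_vU\|)$. Locally, $v\cdot\nabla_xU$ is bounded in $L^2_xH^{-1}_v$. By the averaging lemma of \cite{DL}, the averages $\int U\phi(v)\,dv$ with $\phi\in C_c^\infty$ are then bounded in $H^{1/4}_{\rm loc}(\Omega)$. With the bound on $\nabla_vU$, this gives compactness in $L^2_{\rm loc}(\Omega\times\R^2)$.

It remains to exclude concentration at $\partial\Omega$. Extend $n$ smoothly to $\overline\Omega$, with $n=-\nabla d$ near the boundary. Multiply the equation by $U\min(d/h,1)(v\cdot n)\chi(|v|/R)$ and integrate. This is justified by mollifying in $x$ and first shifting the cutoff inward. We obtain
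\[
\int_{d\le h,\ |v|\le R}(v\cdot n)^2U^2\,d\mu\le C_Rh .
\]
The part of this layer where $|v\cdot n|\le\delta$ contributes at most $C_R\delta$ to $\|U\|^2$, by the one-dimensional Sobolev inequality in $v$. Take $\delta=h^{1/3}$.
\end{proof}

Let $\mathcal G=\{v=0\}\cup\{x\in\partial\Omega,\ v\cdot n=0\}$.

\begin{lem}\label{integrals}
Every $f\in\cI$ is locally $H^1$ on $(\overline\Omega\times\R^2)\setminus\mathcal G$ and on $\Sigma$. In particular, $y\mapsto f(y,\cdot)$ is continuous on $\partial\Omega$, with values in $L^2_{\rm loc}$ of the inward velocities. The minimum \eqref{Lambda} is attained. Up to sign, the minimizer is unique and positive.
\end{lem}

\begin{proof}
Near a point outside $\mathcal G$, we have $f(x,v)=f(x+tv,v)$ for some fixed $t\ne0$. Hence
\[
t\,\nabla_xf(x,v)=\nabla_vf(x,v)-(\nabla_vf)(x+tv,v),
\]
and $f$ is locally $H^1$. Being constant along chords, it is also locally $H^1$ on $\Sigma$. These bounds, Lemma~\ref{compact} with $\ell=\infty$, and Fatou's lemma give a minimizer.

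An element of $\cI$ with $\nabla_vf=0$ is constant. By compactness, $\|f\|\le C\|\nabla_vf\|$ for all $f\in\cI$ of mean zero. Let $f\ge0$ be a minimizer. Testing its Euler--Lagrange equation with $1/(f+\delta)$ gives $\|\nabla_v\log(f+\delta)\|^2\le\sum_k\theta_k\cT_k(1,1)$. So the variance of $\log(f+\delta)$ stays bounded as $\delta\to0$, and $f>0$ almost everywhere. The positive and negative parts of any minimizer are multiples of minimizers. Hence every minimizer has a strict sign, and no two of them are orthogonal. This proves uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
It suffices to argue along subsequences. Put $\Lambda'=\min(\ell^2\lambda,\Lambda(\theta)+1)$. If $\Lambda'=\ell^2\lambda$, take $U=u$ and $\alpha=0$. Otherwise take $U=\alpha(-\ell^2\cL-\Lambda')^{-1}1$ with $\alpha>0$. In both cases we may normalize so that
\[
U\ge0,\qquad-\ell^2\cL U=\Lambda'U+\alpha,\qquad\|U\|+\alpha=1 .
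\]
We use the version $U=\ell^{-2}\int_0^\infty P_t(\Lambda'U+\alpha)\,dt$, which is defined at every point of $E$. It satisfies $P_tU\uparrow U$ as $t\downarrow0$. By Lemmas~\ref{energy} and~\ref{compact}, we may assume that $U\to f$ in $L^2(\mu)$, that $\nabla_vU\rightharpoonup\nabla_vf$, and that $(\Lambda',\alpha)\to(\Lambda_\infty,\alpha_\infty)$.

\smallskip\noindent\emph{Step 1: a Green formula.}
By reversal and \eqref{palm1}, the second term of \eqref{incr} for $g=U$ is $\int_0^t\!\int P_{t'}(U^2)\,d\Phi_\Gamma\,dt'$. Jensen's inequality and Fatou's lemma therefore give
\begin{equation}\label{trace}
\ell^2\int U^2\,d\Phi_\Gamma\le-2\ell^2\la U,\cL U\ra\le C .
\end{equation}
Let $g\in C_c^\infty(\overline\Omega\times\R^2)$ be specular. It\^o's formula gives $g^*=\E_\cdot\,g(\Theta Z_{\tau-})-\int_0^\infty P_tLg^*\,dt$. Pair this with $(\Lambda'U+\alpha)^*$ and use \eqref{palm1}. The result is
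\begin{equation}\label{green}
\ell\la U,v\cdot\nabla_xg\ra+\la\nabla_vU,\nabla_vg\ra+\ell^2\int Ug\,d\Phi_\Gamma=\la\Lambda'U+\alpha,g\ra .
\end{equation}
The measure $\ell^2\Phi_k$ has bounded mass $\ell\eps_k/\sqrt{2\pi}$. Dividing \eqref{green} by $\ell$, we get $\la f,v\cdot\nabla_xg\ra=0$ for all such $g$. Hence $f\in\cI$.

Formula \eqref{green} extends to compactly supported specular $g\in H^1$. Indeed, near $\partial\Omega$ we split $g$ into its even and odd parts under $v\mapsto v-2(v\cdot\nabla d)\nabla d$. The even part is a limit of smooth even functions, and the odd part has zero trace.

It then extends to every bounded $g\in\cI$, with the first term equal to zero. For this, multiply $g$ by specular cutoffs $\zeta$ with compact support disjoint from $\mathcal G$, such that $\zeta\to1$ and $\|\nabla_v\zeta\|+\|v\cdot\nabla_x\zeta\|\to0$. One may take a cutoff in $|v|$, logarithmic near $0$, times $1-\chi((d+(v\cdot\nabla d)^2)/\delta^2)$. For bounded velocities, the two derivatives of the second factor are $O(1/\delta)$ on a set of measure $O(\delta^3)$.

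\smallskip\noindent\emph{Step 2: convergence of the traces.}
Fix $0\le\phi\in C_c^\infty(\{v\cdot n(x^{(k)})<0\})$. We claim that
\begin{equation}\label{weaktrace}
\liminf\frac1{\eps_k}\int_{\Gamma_k}\int U(y,v)\phi(v)\,dv\,dy\ge\int f(x^{(k)},v)\phi(v)\,dv,
\end{equation}
and that the left-hand integral converges to the right-hand side if $\theta_k>0$.

At time $\ell t$, the free process started from $(y,v)$ is at
\[
Z^{y,v}_t=\big(y+\ell(1-e^{-t/\ell})v+\xi_t,\ e^{-t/\ell}v+\dot\xi_t\big),
\]
where $\dot\xi$ is a Gaussian process of size $\ell^{-1/2}$ which does not depend on $(y,v)$. Fix a small arc $\Gamma'$ around $x^{(k)}$, and small $t_1,\delta>0$. On the event $F=\{\sup_{[0,2t_1]}|\dot\xi|\le\delta\}$, this path stays in $\Omega$ during $(0,2t_1]$, for all $y\in\Gamma'$ and $v\in\operatorname{supp}\phi$. Also $\P(F^c)\le Ce^{-c\ell}$. Define
\[
\mathcal Ag(y)=\frac1{t_1}\int_{t_1}^{2t_1}\!\!\int\E[g(Z_t^{y,v});F]\,\phi(v)\,dv\,dt .
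\]
Since $\mu$ is the occupation measure of the excursions, $\|\mathcal Ag\|_{L^2(\Gamma')}\le C\|g\|$. Now take the final position as the variable of integration in place of $v$. A derivative in $y$ then falls only on $\phi$ and on the velocity argument of $g$. Hence
\[
\|\mathcal Ag\|_{H^1(\Gamma')}\le C(\|g\|+\|\nabla_vg\|).
\]
The first bound, with an approximation of $f$ by continuous functions, shows that $\mathcal AU\to\int f(\cdot,v)\phi(v)\,dv$ in $L^2(\Gamma')$. The second makes the convergence uniform. As $U\ge P_{\ell t}U$, we obtain \eqref{weaktrace}.

Conversely, the equation gives $U\le(1+C/\ell)P_{\ell t}U+C/\ell$ for $t\le2t_1$. By \eqref{palm1}, $\int_0^\infty\!\int P_t(U^2)\,d\Phi_\Gamma\,dt\le1$. By the Cauchy--Schwarz inequality, the event $F^c$ thus contributes at most $C\eps_k^{-1/2}e^{-c\ell}$ to the average over $\Gamma_k$. This tends to zero when $\theta_k>0$, which proves the claim.

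Let $g\in\cI$ be bounded. If $\theta_k>0$, the claim, \eqref{trace} and the continuity in Lemma~\ref{integrals} give $\cT_k(f,f)<\infty$ and
\begin{equation}\label{limflux}
\ell^2\int Ug\,d\Phi_k\to\theta_k\cT_k(f,g).
\end{equation}
If $\theta_k=0$, the left-hand side tends to zero by \eqref{trace}.

\smallskip\noindent\emph{Step 3: identification of the limit.}
Passing to the limit in \eqref{green} gives
\[
\la\nabla_vf,\nabla_vg\ra+\sum_k\theta_k\cT_k(f,g)=\la\Lambda_\infty f+\alpha_\infty,g\ra
\]
for bounded $g\in\cI$. By truncation, it also holds for $g=f_\theta$ and for $g=f$. The first choice gives
\[
(\Lambda(\theta)-\Lambda_\infty)\la f,f_\theta\ra=\alpha_\infty\int f_\theta\,d\mu .
\]
Since $\|f\|+\alpha_\infty=1$, this excludes $\Lambda_\infty=\Lambda(\theta)+1$. So eventually $U=u$ and $\alpha=0$, and $\ell^2\lambda\to\Lambda(\theta)$. The choice $g=f$ then shows that $f=f_\theta$. By \eqref{palm1}, the rates $J_k=\lambda\,\P_\nu(X_\tau\in\Gamma_k)$ satisfy
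\begin{equation}\label{Jk}
J_k\int u\,d\mu=\int u\,d\Phi_k .
\end{equation}
Note also that $K_k\sim\eps_k/(\sqrt{2\pi}|\Omega|\ell)$ in the present limit.

Suppose that $\theta\ne0$. Then $\Lambda(\theta)>0$, and the exit probabilities follow from \eqref{Jk} and \eqref{limflux}. The Rayleigh quotient of a constant in \eqref{Lambda} is $\lim\ell^2\Kb$. Constants fail the Euler--Lagrange equation tested with $|v|^2$, whose mean is $3$ under the flux measure and $2$ under $M$. This gives the strict inequality in (ii).

Suppose that $\theta=0$. Then $f$ is constant, so \eqref{Jk} and \eqref{weaktrace} give $J_k\ge(1-o(1))K_k$. Moreover $\nu-\mu/|\Omega|\to0$ in total variation, and $\P_\mu(\tau\le t)\le t\,\Phi_\Gamma(\Sigma)$. Taking $t=\delta/\lambda$ yields
\[
1-e^{-\delta}\le o(1)+(1+o(1))\,\delta\Kb/\lambda .
\]
Letting $\delta\to0$ gives $\limsup\lambda/\Kb\le1$. Since $\lambda=\sum_kJ_k$, this proves (i). \qed

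\subsection{Proof of Corollary~\ref{C5}}
By Theorems~\ref{T2} and~\ref{T4}, applied along subsequences, it is enough to prove the last inequality. Write $\lambda_\ell$ for the exit rate, the windows being fixed. Let $a\in(0,1]$, $b=a^{-2}-1$ and $\phi(v)=e^{-b|v|^2/4}$. Then $S\phi/\phi\ge-b$. Hence the Girsanov density
\[
\frac{\phi(V_t)}{\phi(V_0)}\exp\Big(-\ell^{-2}\int_0^t\frac{S\phi}{\phi}(V_{t'})\,dt'\Big)
\]
is at most $e^{bt/\ell^2}/\phi(V_0)$. Under the new law, the friction is multiplied by $a^{-2}$. The process $(X,V/a)$ is then the one with parameter $a^3\ell$, run at speed $a^4$. Comparing survival probabilities gives
\[
\lambda_\ell\le a^{-2}\ell^{-2}+a^4\lambda_{a^3\ell}.
\]
Choose $a=(\ell\eb)^{-1/3}$. Theorem~\ref{T4} gives $\lambda_{1/\eb}\le C\eb^2$, so $\lambda_\ell\le Ca\eb/\ell\le Ca\Kb$. \qed

\appendix
\section{Quick returns to a narrow window}\label{app}

We prove Proposition~\ref{return}. Rescale so that $\ell=1$. The domain is then uniformly smooth, and $\Gamma_k$ becomes an arc $I$ of length $s=s_k$. Under $\nu_k$, the position $y$ is uniform on $I$, the tangential velocity $v_1$ is standard normal, and the inward velocity $v_2$ has density $v_2e^{-v_2^2/2}$. These variables are independent. Let $\sigma$ be the first positive collision time, let $t_0$ be a small constant, and put
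\[
T=s^{2/3}.
\]
Returns before time $T$ are grazing bounces, and later ones are U-turns.

\subsection{Unfolding the boundary}
Near $I$, use the coordinates $(y,d)$, where $y$ is arclength from the midpoint of $I$. Write velocities in the associated orthonormal frame. Change the signs of $d$ and of the normal velocity at each collision. This gives a continuous position $\xi$ and a continuous velocity $\eta$. With $\kappa$ the curvature,
\[
\dot\xi_1=\frac{\eta_1}{1-\kappa(\xi_1)|\xi_2|},\qquad\dot\xi_2=\eta_2,\qquad d\eta=O(1+|\eta|^2)\,dt+dW,
\]
where $W/\sqrt2$ is a Brownian motion. The collisions are the zeros of $\xi_2$.

Given $t\le t_0$, put $\Xi=1+t^{-1/2}\sup_{[0,2t]}|W|$. This variable has Gaussian tails and is independent of the starting point. Call a path \emph{regular} if $|v|$ and $\Xi\sqrt t$ are at most $t^{-1/8}$. Irregular paths have $\P_{\nu_k}$-probability at most $Ce^{-ct^{-1/4}}$, which is negligible in all the estimates below. A regular path stays in the chart up to time $2t$, and
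\begin{equation}\label{ballistic}
|\eta(t')-v|+\frac{|\xi(t')-\xi(0)-t'v|}{t'}\le C\,\Xi\sqrt t\qquad(0<t'\le2t).
\end{equation}

Let $\P^0$ be the law under which $\eta=v+W$, with $\xi$ solving the same equations. The bound \eqref{ballistic} also holds under $\P^0$. The drift is $O(t^{-1/4})$ as long as the path is regular. By Girsanov's theorem and Pinsker's inequality, the laws of the paths on $[0,2t]$ therefore satisfy
\begin{equation}\label{girsanov}
\|\P_z-\P^0_z\|_{TV}\le Ct^{1/4}\qquad(|v|\le t^{-1/8}).
\end{equation}

\subsection{Grazing bounces}

\begin{lem}\label{graze}
With $A_1=37/192$, we have $\P_{\nu_k}(\tau_k\le T)=\frac{A_1}{3\sqrt{2\pi}}\,s\log\frac1s+O(s)$.
\end{lem}

\begin{proof}
By \eqref{ballistic}, a regular path with $\sigma\le2t$ has $v_2\le C\Xi\sqrt t$. So $\P_{\nu_k}(\sigma\le2t)\le Ct$, and returns before time $2s$ contribute $O(s)$. For $s\le t\le T/2$, consider the events
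\[
F=\{t<\tau_k\le2t\},\qquad F'=\{t<\sigma\le2t,\ y+\sigma v_1\in I\}.
\]
Since $t^{3/2}\le s$, a regular path in $F\cup F'$ satisfies
\begin{equation}\label{box}
v_2\le C\,\Xi\sqrt t,\qquad|v_1|\le C\,\Xi\,s/t .
\end{equation}
Up to irregular paths, $\P_z(F)$ and $\P_z^0(F)$ are thus both at most $C\exp(-cv_2^2/t-ct^2v_1^2/s^2)$. We bound their difference by the geometric mean of this quantity and \eqref{girsanov}. Integration gives $\P_{\nu_k}(F)=\P^0_{\nu_k}(F)+O(st^{1/8})$.

Consider a regular path with $\sigma\le2t$ for which $y+\sigma v_1$ is farther than $C\Xi t^{3/2}$ from both ends of $I$. If this point is in $I$, then $\tau_k=\sigma$. If not, $y+t'v_1$ moves away from $I$ for $t'\ge\sigma$, and $\tau_k>2t$. In both cases $F$ and $F'$ agree. Under $\P^0_{\nu_k}$, the point $y$ is independent of $(v,\sigma,\Xi)$. With \eqref{box}, this gives
\[
\P^0_{\nu_k}(F\triangle F')\le C\,\E\Big[\Xi^2t\cdot\frac{\Xi s}t\cdot\frac{\Xi t^{3/2}}s\Big]\le Ct^{3/2}.
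\]

Under $\P^0_{\nu_k}$, the time $\sigma$ is independent of $(y,v_1)$. Given $\sigma\ge s$, the probability that $y+\sigma v_1\in I$ is
\[
\E\big(1-\sigma|v_1|/s\big)_+=\frac s{\sqrt{2\pi}\,\sigma}\big(1+O(s^2/\sigma^2)\big).
\]
By scaling, $\sigma$ has the law of $(v_2^2/2)\sigma_1$. Here $\sigma_1$ is the first positive zero of the integral of a standard Brownian motion started from $1$, and it has all negative moments. Since $v_2^2/2$ is exponential, $\sigma$ has density $\E[\sigma_1^{-1}e^{-t/\sigma_1}]=\E\sigma_1^{-1}+O(t)$. Altogether,
\[
\P_{\nu_k}(F)=\frac{s\log2}{\sqrt{2\pi}}\,\E\sigma_1^{-1}+O\big(st^{1/8}+t^{3/2}+s^3/t^2\big).
\]
Sum over $t=2^{-i}T\in[s,T/2]$. There are $\frac13\log_2(1/s)+O(1)$ terms, and the errors add up to $O(s)$.

Finally, by \cite{McKean}, the joint density of $\sigma_1$ and of the speed $h$ at that time is
\[
\frac{3h}{\pi\sqrt2\,t^2}\,e^{-2(1-h+h^2)/t}\int_0^{4h/t}\frac{e^{-3a/2}}{\sqrt{\pi a}}\,da .
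\]
Integrating $1/t$ against it, first in $t$ and $a$, gives
\[
\E\sigma_1^{-1}=\frac3{2\pi}\int_0^\infty\frac{h^{3/2}}{1+h^3}\Big(\frac1{2(1-h+h^2)}+\frac1{4(1+h)^2}\Big)dh=\frac16+\frac5{192}=A_1 .\qedhere
\]
\end{proof}

\subsection{U-turns}
Put $\widetilde w(v)=e^{2|v|^2/5}$.

\begin{lem}\label{gauss}
For $z,z'\in\Sigma$ above $I$ and $T/2\le t\le8$,
\[
p_t(z,z')\le Ct^{-4}e^{-c(|v|^2+|v'|^2)/t}+C\widetilde w(v)\widetilde w(v').
\]
If $z'$ lies above another window, the last term alone is a bound for all $t\le8$.
\end{lem}

\begin{proof}
Let $m=\max(|v|,|v'|)$. If $t\ge t_0$ or $m\ge t^{-1/8}$, then $t^{-4}\le C(1+m)^{32}$ and \eqref{pbound} suffices. Otherwise, split the integral \eqref{pdef}, with $a=t/2$, along a set $A$. Lemma~\ref{smooth} gives
\[
p_t(z,z')\le Ct^{-4}e^{3m^2/4}\big(\P_z(Z_{t/2}\notin A)+\P_{z'}(\Theta Z_{t/2}\in A)\big).
\]
For two different windows, let $A$ be the set of states whose position lies in a small fixed disk around $x$. Both probabilities are then at most $Ce^{-ct^{-5/4}}$.

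For a single window, assume by symmetry that $m=|v|$. Take $A=\{\xi\cdot\eta\ge tm^2/4\}$, a condition which does not depend on the sign used in the unfolding. Suppose that $\Xi\sqrt t\le\delta m$, with $\delta$ small. Since $|\xi(0)|\le s\le Ct^{3/2}$, \eqref{ballistic} shows that at time $t/2$ we have $\xi\cdot\eta=t|v|^2/2+O(\delta tm^2)$ under $\P_z$. The same holds with $v'$ under $\P_{z'}$. Thus $Z_{t/2}\in A$ in the first case, and $\Theta Z_{t/2}\notin A$ in the second. We conclude with $\P(\Xi\sqrt t>\delta m)\le Ce^{-cm^2/t}$.
\end{proof}

\begin{lem}\label{rate}
Let $\mathcal N(t)=\iint p_t\,d\nu_k\,d\Phi_k$ be the rate of collisions with $I$ under $\P_{\nu_k}$. For $T\le t\le t_0$,
\[
\mathcal N(t)=\frac{A_2\,s}{\sqrt{2\pi}\,t}+O(st^{-7/8}),\qquad A_2=\frac1{18}+\frac1{\sqrt3\,\pi}.
\]
\end{lem}

\begin{proof}
The \emph{flat process} is defined by $\eta=v+W$ and $\dot\xi=\eta$. Each of its two components has the transition density
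\[
g_t(a;b,b')=\frac{\sqrt3}{2\pi t^2}\exp\Big(-\frac{(b'-b)^2}{4t}-\frac{3(a-t(b+b')/2)^2}{t^3}\Big),
\]
where $a$ is the displacement and $b,b'$ are the initial and final velocities.

We first show that, for $|v|\le1$, the law of $(\xi(t),\eta(t))$ is within $Ct^{1/4}$ of the flat law in total variation. By \eqref{girsanov} we may work under $\P^0$. Write $W_1(t')$ as $\sqrt6\,Y\,t^{-3/2}t'(t-t')$ plus an independent remainder, with $Y$ standard normal. Condition on the remainder and on $W_2$. Among the final coordinates, only $\xi_1(t)$ depends on $Y$. Its flat value is affine in $Y$, with slope of order $t^{3/2}$. Up to a negligible event, the conditioned paths and $|Y|$ are bounded by $t^{-1/8}$, so $|\xi_2|\le Ct^{7/8}$. The equation for $\xi_1$ then shows that $\xi_1(t)$ differs from its flat value by a function of $Y$ with $C^1$ norm $O(t^{7/4})$. This changes the Gaussian law by $O(t^{1/4})$ in total variation.

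Now let $|v|,|v'|\le t^{23/48}$, and take $a=t/2$ in \eqref{pdef}. The true and the flat densities are $O(t^{-4})$, so each factor may in turn be replaced by the flat one at a cost $O(t^{-15/4})$. The flat law is concentrated on $\{|\xi|\le t,\ |\eta|\le t^{1/4}\}$, up to a negligible error. On this set the density of $\mu$ is $(2\pi)^{-1}(1+O(\sqrt t))$. The Chapman--Kolmogorov equation for the flat process gives
\[
p_t(z,z')=2\pi\,g_t(y'-y;v_1,-v_1')\sum_\pm g_t(0;v_2,\pm v_2')+O(t^{-15/4}).
\]
This range of velocities has $\nu_k\otimes\Phi_k$-measure $O(st^{23/8})$. Outside it, both $p_t$ and the main term contribute $O(s)$, by Lemma~\ref{gauss} and the bound $|y-y'|\le t^{3/2}$. Inside it, the Maxwellian factors may be replaced by their values at $0$, with relative error $O(t^{23/24})$. Finally, $\iint g_t(a;b,b')\,db\,db'=1/t$ for every $a$, and
\[
\sum_\pm\iint_{b,b'>0}bb'g_t(0;b,\pm b')\,db\,db'=\frac{\sqrt3}{4\pi}\sum_\pm\int_0^\infty\frac{h\,dh}{(1\pm h+h^2)^2}=A_2 .\qedhere
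\]
\end{proof}

\subsection{Proof of Proposition~\ref{return}}
The difference between $\int_T^{t_0}\mathcal N$ and $\P_{\nu_k}(T<\tau_k\le t_0)$ is the mean number of collisions with $I$, at times $t\in(T,t_0]$, which are preceded by another one in $(0,t)$. We show that it is $O(s)$.

By Proposition~\ref{process}, the intensity of the paths joining two collisions with $I$ is invariant under reversal. Up to a factor $2$, we may thus assume that $\tau_k\le t/2$. The strong Markov property at $\tau_k$ and Lemma~\ref{gauss} bound the mean number by
\[
Cs\int_T^{t_0}\E_{\nu_k}\Big[t^{-5/2}e^{-c|V_{\tau_k}|^2/t}+\widetilde w(V_{\tau_k});\ \tau_k\le t\Big]dt .
\]
By reversal again, $|V_{\tau_k}|$ may be replaced by the initial speed $|v|$. The term with $\widetilde w$ is then $O(s)$. For the other term, recall that $\sigma\le T$ forces $v_2\le C\Xi\sqrt T$ on paths which are regular at the scale $T$. Hence
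\[
\E_{\nu_k}\big[e^{-c|v|^2/t};\tau_k\le t\big]\le\E_{\nu_k}\big[e^{-cv_1^2/t};\sigma\le T\big]+\int_T^t\mathcal N\le CT\sqrt t+Cs\log\frac tT\le CT\sqrt t .
\]
That term is therefore at most $CsT\int_T^\infty t^{-2}\,dt=Cs$.

Lemma~\ref{rate} now gives
\[
\P_{\nu_k}(T<\tau_k\le t_0)=\frac{2A_2}{3\sqrt{2\pi}}\,s\log\frac1s+O(s).
\]
Returns during $[t_0,8]$ have probability $O(s)$, by \eqref{pbound}. Adding Lemma~\ref{graze} proves the first assertion, since
\[
\frac{A_1}3+\frac{2A_2}3=\frac{37}{576}+\frac1{27}+\frac2{3\sqrt3\,\pi}=\beta .
\]

For $j\ne k$, Lemma~\ref{gauss} gives $\P_{\nu_k}(\tau_j\le8)\le Cs_j$. In the rescaled domain, $\Gamma_j$ is at distance at least $c/\ell$ from $I$. Since $\E_{\nu_k}\int_0^8|V_t|\,dt\le C$, Markov's inequality also gives the bound $C\ell$. \qed

\end{document}
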